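\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\Box$\vskip 5mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newcommand{\sr}{\rightarrow}
\newcommand{\bdl}{\bar{\Delta}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}

\begin{center}
{\Large\bf Lifting problems and local equivalences in completely
decomposable topologies}\\
\vskip 6mm
{}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}
Two methods are in use for showing that the local homotopy theory of a
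site is controlled by Mayer--Vietoris squares. The older one is due to
Brown and Gersten \cite{BG}. It was adapted to the Nisnevich topology in
\cite{MV} and to general cd-structures by Voevodsky in \cite{V}. One
replaces the source and the target of a local equivalence by flasque
presheaves, passes to the fibers over slice categories, proves a
vanishing theorem for families of pointed functors linked by exact
sequences, and applies it to homotopy groups. A further induction shows
that the fibers are non-empty. The newer method has been carried out for
particular topologies. It combines a comparison of excision with \v{C}ech
descent \cite[Th.~3.2.5]{AHW}, a bound on the homotopy dimension of an
$\infty$-topos (\cite[\S 7.2.4]{HTT}, \cite[\S 3.7.7]{SAG},
\cite[\S 3]{CM}), and the theorem that such bounds imply
hypercompleteness \cite[Cor.~7.2.1.12]{HTT}.

In this paper we prove the main theorem of \cite{V} by a shorter route,
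which consists of one factorization and one elementary statement about
lifting.
\vspace{3mm}

A cd-structure $P$ on a small category $C$ determines a topology $t_P$,
and hence a class $W_{loc}$ of local weak equivalences of simplicial
presheaves. It also determines a set $W_P$ of morphisms which compare
each distinguished square with a homotopy push-out. Write $W_{proj}$ for
the class of sectionwise weak equivalences. The theorem in question,
\cite[Th.~3.10]{V}, is the equality
\begin{equation}
\label{main}
W_{loc}=cl_l(W_P)=cl_{\bdl}(W_P\cup W_{proj})
\end{equation}
for $P$ complete, regular and bounded.

We factor a local weak equivalence as a morphism built out of $W_P$ and
horns, followed by a morphism $g$ for which solutions of lifting problems
can be glued along distinguished squares. Lifting problems for $g$ have
local solutions. To glue two of them we need a homotopy between them on
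the overlap, and finding this homotopy is again a lifting problem for
$g$. So if all lifting problems are treated at once, an induction on
density solves them all (Proposition \ref{key}), and $g$ is a sectionwise
trivial fibration.

This induction involves no homotopy groups, base points, exact sequences,
fibers or slice categories, and non-emptiness is not a separate case.
Both equalities in (\ref{main}) come from one cycle of inclusions. We
therefore need neither the general comparison of $cl_l$ with $cl_{\bdl}$
which \cite{V} imports from \cite{Vrad}, nor a separate proof that
$W_{loc}$ is $\bdl$-closed. No result of \cite{V} or \cite{Vrad} is used.
The facts which we quote are listed at the end of Section \ref{defs} and
hold on every site.

The hypotheses require a comment. It is stated without proof after
\cite[Def.~2.22]{V} that a bounded cd-structure is complete exactly when
its reducing squares form a complete cd-structure, and the proof of
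\cite[Th.~3.2]{V} opens by passing to the reducing squares. If this remark
is granted, our Theorem \ref{tmain} is precisely \cite[Th.~3.10]{V}. In
Section \ref{red} we prove the remark for the cd-structures used in
practice. We also show that it is false in general, and that
(\ref{main}) itself can fail for a cd-structure which is complete, regular
and bounded in the literal sense of the definitions. For this reason
Theorem \ref{tmain} assumes explicitly that the reducing squares form a
complete cd-structure. This is the assumption on which the proof in
\cite{V} rests, and it cannot be dropped. Section \ref{red} is not needed
for the proof of the theorem.

Several ingredients come from earlier work. The induction on density,
with its two appeals to the definition of a reducing square, is patterned
on \cite[Th.~3.2]{V}, and the use of regularity is essentially that of
\cite[Prop.~2.15, Lemma 3.6]{V}. The idea of joining two sections by a
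path supplied by an inductive hypothesis occurs in the bounds on homotopy
dimension cited above. The description of local equivalences by local
liftings is due to Jardine \cite{J} and to Dugger and Isaksen \cite{DI}.
The set of morphisms which produces our factorization is a standard tool
of localization theory (see \cite[Ch.~4]{Hirs}, and \cite{Bl}, \cite{DRO}
in the setting of distinguished squares). Our counterexample is built on
the example in the appendix of \cite{DHI} which separates \v{C}ech descent
from hyperdescent.

\subsection{Cd-structures and classes of equivalences}
\label{defs}
This section recalls the terminology of \cite{V}. Throughout, $C$ is a
small category with an initial object $\emptyset$. We identify its objects
with the presheaves they represent. A {\em cd-structure} $P$ is a set of
commutative squares
\begin{equation}
\label{sq}
Q=\left(
\begin{CD}
B@>>>Y\\
@VVV @VVpV\\
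A @>e>> X
\end{CD}
\right)
\end{equation}
in $C$ which is closed under isomorphism. Its members are called
{\em distinguished}. The corners of a square $Q'$ are always named $B'$,
$A'$, $Y'$, $X'$, and similarly for $Q''$. The topology $t_P$ is generated
by the coverings $\{e,p\}$ for $Q\in P$ and by the empty covering of
$\emptyset$.

\begin{definition}
Simple coverings are defined inductively. A single isomorphism is a simple
covering. If $Q\in P$, then a simple covering of $A$ and a simple covering
of $Y$, composed with $e$ and $p$, together form a simple covering of $X$.
One calls $P$ complete if every covering sieve of a non-initial object
contains a simple covering.
\end{definition}

\begin{definition}
One calls $P$ regular if every $Q\in P$ is a pull-back square in which $e$
is a monomorphism and the morphism of presheaves
\begin{equation}
\label{reg}
Y\amalg (B\times_A B)\sr Y\times_X Y,
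\end{equation}
given on $Y$ by the diagonal, induces an epimorphism of $t_P$-sheaves.
\end{definition}

A {\em density structure} $D$ gives for each object $X$ a decreasing
sequence $D_0(X)\supset D_1(X)\supset\dots$ of sets of morphisms to $X$.
Each $D_d$ must contain the isomorphisms and be closed under composition,
and $D_0(X)$ must contain $\emptyset\sr X$. We write $U\in D_d(X)$ and
leave the morphism implicit. The structure is {\em locally of finite
dimension} if for each $X$ some $D_d(X)$ consists of isomorphisms.

\begin{definition}
\label{reducing}
A square $Q\in P$ is reducing if for all $d\ge 0$ and all
$$B_0\in D_d(B),\qquad A_0\in D_{d+1}(A),\qquad Y_0\in D_{d+1}(Y)$$
there is a morphism $Q'\sr Q$ with $Q'\in P$ such that $X'\sr X$ lies in
$D_{d+1}(X)$ and the other three components factor through $B_0$, $A_0$
and $Y_0$. One says that $P$ is bounded by $D$ if $D$ is locally of finite
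dimension and every $Q\in P$ has a reducing refinement, that is, receives
a morphism from a reducing square which is the identity on $X$.
\end{definition}
If $P$ is bounded by $D$, we write $P_{red}$ for the cd-structure formed by
the reducing squares. It is contained in $P$ and refines it, so its
topology is $t_P$.

For $Q\in P$ let $K_Q=A\amalg_B(B\times\Delta^1)\amalg_B Y$ be the double
mapping cylinder, formed in simplicial presheaves. The set $W_P$ consists
of the natural morphisms $K_Q\sr X$ and of $\emptyset'\sr\emptyset$, where
$\emptyset'$ is the empty presheaf. The three classes in (\ref{main}) are
defined as follows.
\begin{enumerate}
\item $W_{loc}$ consists of the morphisms which induce isomorphisms on the
$t_P$-sheaves associated with $\pi_0$ and with all $\pi_n$, for all base
points over all objects of $C$.
\item Let $\Map$ be the derived mapping space with respect to $W_{proj}$.
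An object $Z$ is {\em $W_P$-local} if $\Map(w,Z)$ is a weak equivalence for
all $w\in W_P$. This means that $Z(\emptyset)$ is contractible and $Z$
takes distinguished squares to homotopy pull-back squares. The class
$cl_l(W_P)$ consists of those $f$ for which $\Map(f,Z)$ is a weak
equivalence for every $W_P$-local $Z$.
\item A class is {\em $\bdl$-closed} if it contains the simplicial homotopy
equivalences, has the two-out-of-three property, is closed under
coproducts and filtered colimits, and contains the diagonal of a morphism
of bisimplicial presheaves whenever it contains all its rows (or all its
columns). The smallest such class containing a given one is denoted by
$cl_{\bdl}(-)$.\footnote{This is the usage of \cite{V}; see the proof of
Lemma 3.9 there. In the later version of \cite{Vrad} the same closure is
written $cl_{\bdl,\amalg}$.}
\end{enumerate}

Besides the small object argument, we use three general facts.
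\begin{enumerate}
\item[(F1)] Coproducts, filtered colimits, diagonals and push-outs along
monomorphisms are homotopy colimits with respect to $W_{proj}$, and
$\Map(-,Z)$ takes homotopy colimits to homotopy limits
(\cite[Ch.~XII]{BK}, \cite{Hirs}).
\item[(F2)] On any site, simplicial presheaves form a simplicial model
category with the monomorphisms as cofibrations and the local weak
equivalences as weak equivalences \cite{J}.
\item[(F3)] On any site, let $g:F\sr G$ be a local weak equivalence and a
sectionwise Kan fibration. Let $I\subset L$ be finite simplicial sets and
$T$ an object of the site. Then every commutative square
\begin{equation}
\label{prob}
\begin{CD}
T\times I@>u>>F\\
@VVV @VVgV\\
T\times L@>v>>G
\end{CD}
\end{equation}
has a lifting after restriction to each member of some covering sieve of
$T$. No compatibility between these liftings is asserted. For
$\partial\Delta^n\subset\Delta^n$ this is \cite[Prop.~7.2]{DI}, and the
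general case follows by attaching one simplex at a time.
\end{enumerate}

\subsection{Lifting problems and local equivalences}
Fix a morphism $g:F\sr G$ of simplicial presheaves. A {\em problem} over a
simplicial presheaf $T$ is a commutative square $\lambda$ of the form
(\ref{prob}), where $I\subset L$ is any pair of finite simplicial sets. A
{\em solution} is a morphism $s:T\times L\sr F$ which extends $u$ and
satisfies $gs=v$. Problems and solutions can be restricted along any
$T'\sr T$. A solution of the restricted problem is called a solution of
$\lambda$ {\em on $T'$}.

Two solutions $s_0,s_1$ of $\lambda$ define a new problem $[s_0,s_1]$ over
$T$, for the pair
$$(I\times\Delta^1)\cup(L\times\partial\Delta^1)\ \subset\ L\times\Delta^1.$$
Its lower arrow is the constant homotopy of $v$. Its upper arrow is given
by the constant homotopy of $u$ together with $s_0$ and $s_1$. Thus a
solution of $[s_0,s_1]$ is a solution of $\lambda$ on $T\times\Delta^1$
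with ends $s_0$ and $s_1$. Since $-\times L$ preserves push-outs, we get
the following for a square (\ref{sq}) and a problem $\lambda$ over $X$.
\begin{enumerate}
\item[$(*)$] A solution of $\lambda$ on $K_Q$ is the same as a solution $a$
on $A$, a solution $y$ on $Y$, and a solution of the problem
$[a|_B,y|_B]$ over $B$.
\end{enumerate}

\begin{definition}
The morphism $g$ has the gluing property if, for every $T\sr X$ in $W_P$,
any problem over $X$ which has a solution on $T$ has a solution.
\end{definition}
For $\emptyset'\sr\emptyset$ this says that every problem over $\emptyset$
has a solution.

\begin{proposition}
\label{key}
Let $P$ be bounded by $D$, with $P_{red}$ complete. Suppose that $g$ has
the gluing property, and that every problem over an object of $C$ has a
solution on each member of some covering sieve. Then every problem over an
object of $C$ has a solution.
\end{proposition}
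\begin{proof}
Call a problem over $X$ {\em $d$-solvable} if it has a solution on some
element of $D_d(X)$. For large $d$ all these elements are isomorphisms. So
it is enough to show, by induction on $d$, that all problems over all
objects are $d$-solvable. For $d=0$ we use $\emptyset\in D_0(X)$.

Assume the claim for $d$. A problem over an initial object has a solution.
A problem over any other object has solutions on the members of a simple
covering built from reducing squares. By induction on the construction of
this covering, it suffices to prove the following: {\em if $Q$ is reducing
and $\lambda$ is a problem over $X$ whose restrictions to $A$ and $Y$ are
$(d+1)$-solvable, then $\lambda$ is $(d+1)$-solvable.}

Choose $A_0\in D_{d+1}(A)$ and $Y_0\in D_{d+1}(Y)$ on which $\lambda$ has
solutions. Definition \ref{reducing}, applied to $Q$ and $(B,A_0,Y_0)$,
gives $Q'\sr Q$ with $X'\in D_{d+1}(X)$ such that $\lambda$ has a solution
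$a$ on $A'$ and a solution $y$ on $Y'$. After refining $Q'$ we may suppose
that it is reducing.

By the claim for $d$, the problem $[a|_{B'},y|_{B'}]$ has a solution $h$ on
some $B_0\in D_d(B')$. Definition \ref{reducing}, applied to $Q'$ and
$(B_0,A',Y')$, gives $Q''\sr Q'$ with $X''\in D_{d+1}(X')$ such that
$B''\sr B'$ factors through $B_0$. By $(*)$, the restrictions of $a$, $y$
and $h$ form a solution of $\lambda$ on $K_{Q''}$. The gluing property now
gives a solution on $X''$, and $X''\in D_{d+1}(X)$.
\end{proof}

The rest of the argument is formal. Put $E=cl_{\bdl}(W_P\cup W_{proj})$.

\begin{lemma}
\label{factor}
For any $P$, every morphism of simplicial presheaves can be written as
$gj$, where $j\in E$ and $g$ is a sectionwise Kan fibration with the gluing
property.
\end{lemma}
\begin{proof}
Factor each $T\sr X$ in $W_P$ through its mapping cylinder,
$$T\stackrel{k}{\longrightarrow}M\stackrel{r}{\longrightarrow}X.$$
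Here $k$ is a monomorphism, while $r$ lies in $W_{proj}$ and has a section.
In particular $k\in E$. Let $J$ be the set of all the inclusions
\begin{equation}
\label{J}
(T\times L)\cup(M\times I)\sr M\times L
\end{equation}
for finite pairs $I\subset L$, together with the horn inclusions
$U\times\Lambda^{n}_i\sr U\times\Delta^n$ for $U\in C$. Their domains are
finitely presented. The small object argument therefore gives a
factorization $gj$ in which $g$ has the right lifting property for $J$, and
$j$ is the composite of a sequence of push-outs of coproducts of elements
of $J$.

The horns make $g$ a sectionwise Kan fibration. If a problem over $X$ has a
solution on $T$, then lifting against (\ref{J}) extends it to a solution on
$M$. Restricting along the section of $r$ gives a solution on $X$. So $g$
has the gluing property.

To see that $j\in E$, we first note that a push-out of a monomorphism
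$i:F_1\sr F_2$ in $E$ along any $F_1\sr F_3$ is in $E$. Indeed, the double
mapping cylinder of $F_3\leftarrow F_1\sr F_2$ is the diagonal of a
bisimplicial presheaf with rows $F_3\amalg F_1^{\amalg n}\amalg F_2$. The
morphism to it from the double mapping cylinder of $F_3\leftarrow F_1=F_1$
is given in each row by a coproduct of $i$ and identities, so it lies in
$E$. By (F1) it is sectionwise equivalent to $F_3\sr F_3\amalg_{F_1}F_2$.

Next, $k\times L$ is the diagonal of a morphism whose rows are coproducts
of copies of $k$, so it lies in $E$. The same holds for $k\times I$, and
hence for its push-out $T\times L\sr (T\times L)\cup(M\times I)$. By
two-out-of-three, (\ref{J}) is in $E$. The horn inclusions are in
$W_{proj}$. Thus $J$ consists of monomorphisms in $E$, and $j$ is a
filtered colimit of finite composites of morphisms in $E$.
\end{proof}

\begin{lemma}
\label{easy}
If $P$ is regular, then $E\subset cl_l(W_P)\subset W_{loc}$.
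\end{lemma}
\begin{proof}
The class $cl_l(W_P)$ contains $W_P\cup W_{proj}$ and is $\bdl$-closed by
(F1). This gives the first inclusion.

Let $Z$ be fibrant in the model structure (F2) for $t_P$. It is then also
fibrant for the trivial topology, so the simplicial function space
computes $\Map(-,Z)$. All objects are cofibrant, so a morphism $f$ is in
$W_{loc}$ if and only if $\Map(f,Z)$ is a weak equivalence for all such
$Z$. The second inclusion will follow once these $Z$ are $W_P$-local, that
is, once $W_P\subset W_{loc}$.

Both $\emptyset'$ and $\emptyset$ sheafify to the initial sheaf. For
$Q\in P$ the morphism $B\sr Y$ is a monomorphism, so by (F1) the morphism
from $K_Q$ to the presheaf $H=A\amalg_B Y$ is in $W_{proj}$. It remains to
see that $H\sr X$ is locally bijective. It is locally surjective because
$\{e,p\}$ is a covering. Take two sections of $A\amalg Y$ with the same
image in $X$. If both lie in $A$, they are equal because $e$ is a
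monomorphism. If one lies in $A$ and the other in $Y$, they agree in $H$
because $Q$ is a pull-back. If both lie in $Y$, they agree locally in $H$
because (\ref{reg}) is locally surjective.
\end{proof}

\begin{theorem}
\label{tmain}
Let $P$ be a regular and bounded cd-structure whose reducing squares form
a complete cd-structure. Then
$$W_{loc}=cl_l(W_P)=cl_{\bdl}(W_P\cup W_{proj}).$$
\end{theorem}
\begin{proof}
By Lemma \ref{easy} we only have to show that any $f\in W_{loc}$ lies in
$E$. Write $f=gj$ as in Lemma \ref{factor}. Since $j\in E\subset W_{loc}$,
we have $g\in W_{loc}$. By (F3), Proposition \ref{key} applies to $g$.
Taking the pairs $\partial\Delta^n\subset\Delta^n$, we see that $g$ is a
sectionwise trivial Kan fibration. Hence $g\in W_{proj}$ and $f\in E$.
\end{proof}

By the Yoneda lemma in the homotopy category, an element of $cl_l(W_P)$
with $W_P$-local source and target lies in $W_{proj}$. The Brown--Gersten
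descent statement, an intermediate step in \cite{V}, is therefore obtained
here as a consequence.

\begin{cor}
For $P$ as in Theorem \ref{tmain}, a local weak equivalence between
$W_P$-local simplicial presheaves is a sectionwise weak equivalence.
\end{cor}

\subsection{Completeness of the reducing cd-structure}
\label{red}
If $P_{red}$ is complete, then clearly so is $P$. The converse holds in the
following two situations.

\begin{lemma}
\label{usual}
Let $P$ be complete and bounded by $D$. Suppose either that all
distinguished squares are reducing, or that the pull-back of any $Q\in P$
along any $X'\sr X$ exists and is distinguished. Then $P_{red}$ is
complete.
\end{lemma}
\begin{proof}
In the first case $P_{red}=P$. In the second case we claim that, for a
simple covering of $X$ and any $X'\sr X$, the pull-back to $X'$ of the
sieve generated by the covering contains a simple covering for $P_{red}$.
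This is clear if the covering is an isomorphism. Suppose that it is built
from $Q$ and from simple coverings of $A$ and $Y$ for which the claim
holds. Choose a reducing refinement $Q'$ of $Q\times_X X'$. The claim for
$A'\sr A$ and $Y'\sr Y$ gives coverings of $A'$ and $Y'$, and $Q'$ combines
them into the required covering of $X'$. The lemma is the case $X'=X$.
\end{proof}

The Zariski, Nisnevich and cdh cd-structures are stable under pull-back,
and all smooth blow-up squares are reducing (see \cite{Vcdh}). So the
distinction between $P$ and $P_{red}$ does not affect these examples. In
general it does matter.

\begin{proposition}
\label{counter}
There is a complete, regular and bounded cd-structure on a partially
ordered set for which $W_{loc}\not\subset cl_l(W_P)$. In particular its
reducing squares do not form a complete cd-structure.
\end{proposition}
\begin{proof}
Order $\Omega=\nn\times\{+,-\}$ by setting $(i,\epsilon)<(j,\delta)$ if
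$i<j$. Call a subset open if it is upward closed, and put
$U_x=\{y:y\ge x\}$. A non-empty open set has one or two minimal elements,
so it has the form $U_x\cup U_y$, possibly with $x=y$.

Let $C$ consist of the pairs $(U,n)$ with $U$ non-empty open and $n\in\zz$,
ordered componentwise, together with a least element $\emptyset$. We read
$(\emptyset,n)$ as $\emptyset$. Let $P$ consist of the squares
$$
Q(U,V;m,n)=\left(
\begin{CD}
(U\cap V,m)@>>>(V,m)\\
@VVV @VVV\\
(U,m)@>>>(U\cup V,n)
\end{CD}
\right)
$$
where $U$ and $V$ are open, $m\le n$, and either $n$ is odd or $U$ is
empty.

{\em $P$ is regular.} Its squares are pull-backs. Every morphism of $C$ is
a monomorphism, so the diagonal $Y\sr Y\times_X Y$ is an isomorphism.

{\em $P$ is complete.} The sieves on the objects $(W,n)$ whose members have
first components with union $W$ form a topology. It contains the
generators of $t_P$, and hence all $t_P$-covering sieves. Thus for
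$W=U_x\cup U_y$, a $t_P$-covering sieve of $(W,n)$ contains $(U_x,m)$ and
$(U_y,m)$ for all sufficiently small $m$. Choose such an $m$ and an odd $l$
with $m\le l\le n$. The squares $Q(\emptyset,W;l,n)$ and $Q(U_x,U_y;m,l)$
show that
\begin{equation}
\label{cov}
\{\emptyset,\ (U_x,m),\ (U_y,m)\}
\end{equation}
is a simple covering of $(W,n)$, and it lies in the sieve.

{\em $P$ is bounded.} Let $D_d(W,n)$ consist of the identity, together with
$\emptyset\sr(W,n)$ when $d=0$, or when $d=1$ and $n$ is odd. This is a
density structure, and $D_2$ consists of identities. We claim that a
distinguished square $Q=Q(U,V;m,n)$ with $m$ even is reducing. In
Definition \ref{reducing} we necessarily have $A_0=A$ and $Y_0=Y$. If
$d\ge 1$ or $U$ is empty, then also $B_0=B$ and we take $Q'=Q$. Otherwise
$d=0$ and $n$ is odd. Then $\emptyset\in D_1(X)$, and we take for $Q'$ the
distinguished square with all corners $\emptyset$. This proves the claim. A
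square with $m$ odd is refined by $Q(U,V;m-1,n)$.

{\em A local weak equivalence outside $cl_l(W_P)$.} Write $N$ for the nerve
and define a presheaf of simplicial abelian groups by
$$F(U,n)=\zz[N\Omega]\,/\,\zz[N(\Omega-U)].$$
In degree $q$ it is free on the chains $x_0\le\dots\le x_q$ with
$x_q\in U$, and restriction to a smaller open set kills the chains which do
not end in that set. Hence $F(\emptyset)=0$, and $F$ takes distinguished
squares to pull-back squares of surjections. Surjections of simplicial
abelian groups are Kan fibrations, so $F$ is $W_P$-local.

The homotopy groups of $F(U,n)$ are the homology groups of the pair
$(N\Omega,N(\Omega-U))$. The nerve of $\Omega$ is contractible because
$\Omega$ is directed. For $x=(i,\pm)$ the nerve of $\Omega-U_x$ is
contractible because this set has the greatest element $(i,\mp)$. So $F$ is
contractible on every member of the coverings (\ref{cov}), and $F\sr pt$ is
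in $W_{loc}$. But $\pi_0F(\Omega,n)=\zz$, so $F\sr pt$ is not in
$W_{proj}$. Since its source and target are $W_P$-local, it is not in
$cl_l(W_P)$.

The last assertion of the proposition follows from Theorem \ref{tmain}.
\end{proof}

\end{document}
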